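\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exponentially accurate moment closures for globally coupled bistable systems of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $N$ globally coupled bistable oscillators obeys a hierarchy of stochastic equations for the moments of the oscillator positions. Here the first $n$ equations are closed by equilibrium conditional averages, which for $n=1$ gives the known effective potential model. It is proved that, under a constant force, the resulting $n$-variable diffusion reproduces the whole power spectrum of the collective variable, and the slow relaxation rates, with a \emph{relative} error that decays exponentially in $n$ \emph{uniformly in $N$}. The bound holds for every noise strength and every non-negative coupling. It covers the critical point and the rate of transitions between the ordered states, which is exponentially small in $N$. The exponential order cannot be improved in general. As a consequence, $O(\ln(1/\epsilon))$ variables give the stochastic resonance gain with relative accuracy $\epsilon$ for all system sizes, both for weak driving of any frequency and for slow rectangular driving of any amplitude.
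\end{abstract}

\maketitle

\section{Introduction}

The collective response of many noisy nonlinear units can differ greatly from that of a single unit. Stochastic resonance (SR) \cite{gam} offers two examples. In a set of $N$ globally coupled bistable oscillators, the response to a weak signal may be largest at an intermediate $N$, which is called system size resonance \cite{pik}. Also, the output signal-to-noise ratio may exceed that of the input by a large factor \cite{cas}. Both effects concern fluctuations that are absent from the infinite system. The first one is governed by collective transitions whose rate is exponentially small in $N$ \cite{daw}.

This model goes back to Kometani and Shimizu \cite{kom}. Desai and Zwanzig \cite{des} described its infinite size limit by a hierarchy of cumulant equations, and Pikovsky et al.\ \cite{pik} added finite size noise to the Gaussian truncation. Cubero \cite{cub} derived the full stochastic hierarchy for finite $N$. He proposed higher order truncations and a one-variable effective potential model, and compared them with simulations. The third order truncation performed best, while the effective potential underestimated the output noise by a factor close to two. No error estimate was given. Later, Zagli et al.\ \cite{zag} tested high order truncations numerically for $N=\infty$, and Morillo et al.\ \cite{mor} found that truncated cumulant equations can fail for small systems.

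Two other lines of work do provide error estimates. Cornalba et al.\ \cite{cf,cfir} showed that a discretized Dean--Kawasaki equation reproduces the fluctuations of weakly interacting particles to any order in $1/N$, up to a discretization error, on finite time intervals and at high density. An absolute error $N^{-p}$, however, gives no information on exponentially rare transitions. The second line replaces the unresolved terms by conditional averages \cite{zwa,leg,zha}. The bounds of Legoll and Leli\`evre \cite{leg} are small when there is a separation of time scales. N\"uske et al.\ \cite{nus} bounded the relative error of the relaxation rates by the distance, in the energy norm, from the eigenfunctions to the functions of the retained variables. That distance remains to be estimated in each model. For the present model, Bashiri and Menz \cite{bas} analyzed the transitions through the mean position at low noise and strong coupling.

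In this paper the hierarchy of Ref.~\cite{cub} is closed at order $n$ by conditional averages, and the distance just mentioned is shown to be exponentially small in $n$, with constants that do not depend on $N$. No small parameter or separation of time scales is assumed. To our knowledge, this is the first sequence of reduced models for this system that is proved to converge in relative error uniformly in the size. The number of variables needed depends on the accuracy required, but not on the number of oscillators.

Section~\ref{sec:model} introduces the model and the quantities of interest. The closure and its error bounds are presented in Sec.~\ref{sec:dyn} and applied to SR in Sec.~\ref{sec:sr}. Section~\ref{sec:con} contains the conclusions. The technical estimates are proved in the appendices.

\section{Model and definitions}
\label{sec:model}

We consider the Langevin equations
\begin{equation}
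\dot x_i=x_i-x_i^3+\theta(S-x_i)+F(t)+\xi_i(t),\qquad S=\frac1N\sum_{i=1}^N x_i ,
\label{lang}
\end{equation}
with $\theta\ge0$ and centered Gaussian noises obeying $\langle\xi_i(t)\xi_j(s)\rangle=2D\delta_{ij}\delta(t-s)$, $D>0$. When $F$ is constant, the equilibrium distribution is $\ud\mu\propto e^{-H/D}\ud x$, where
\begin{equation}
H=\sum_iV(x_i)-\frac{N\theta}{2}S^2-NFS,\qquad V(x)=\frac{x^4}{4}+\frac{\theta-1}{2}x^2 .
\end{equation}
The generator $L=D\Delta-\nabla H\cdot\nabla$ is self-adjoint in $L^2(\mu)$, whose norm is denoted by $\|\cdot\|$. Its Dirichlet form is
\begin{equation}
\E(f,g)=D\int\nabla f\cdot\nabla g\,\ud\mu=-\int fLg\,\ud\mu ,\qquad \E(f)=\E(f,\bar f).
\end{equation}
Collective observables are the functions symmetric under permutations of the oscillators. On them, $-L$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. In the ordered phase, $\lambda_1$ is the relaxation rate due to transitions between the two ordered states. We write $C(\tau)$ for the equilibrium autocovariance of $S$, and
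\begin{equation}
\hat C(\omega)=\int_0^\infty e^{-i\omega\tau}C(\tau)\,\ud\tau .
\end{equation}
Up to a constant factor, $\re\hat C$ is the power spectrum of $S$.

For SR we take a rectangular force that equals $A>0$ and $-A$ in alternate halves of a period $T=2\pi/\Omega$. In the long time regime, let $C_{\rm coh}(\tau)$ be the period average of $\langle S(t+\tau)\rangle\langle S(t)\rangle$, and $C_{\rm incoh}(\tau)$ that of the covariance of $S(t+\tau)$ and $S(t)$. As in Ref.~\cite{cub}, the signal, the noise and the gain are
\begin{equation}
Q_u=\frac2T\int_0^TC_{\rm coh}(\tau)\cos\Omega\tau\,\ud\tau,\qquad
Q_l=\frac2\pi\int_0^\infty C_{\rm incoh}(\tau)\cos\Omega\tau\,\ud\tau,\qquad
G=\frac{\pi D}{4A^2N}\,\frac{Q_u}{Q_l}.
\end{equation}

Throughout, $K$ and $c$ are positive constants that may change from line to line. Except in Appendix~\ref{app:slow}, they are independent of $N$, of the closure order and of the frequency. They can be chosen uniformly when $(\theta,D,F)$ ranges over a compact subset of $\theta\ge0$, $D>0$.

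\section{Finite size dynamics}
\label{sec:dyn}

\subsection{Moment hierarchy}

Let $m_k=N^{-1}\sum_ix_i^k$, so that $m_0=1$ and $m_1=S$. It\^o's formula gives
\begin{align}
\ud m_k&=k\left[(1-\theta)m_k-m_{k+2}+(\theta S+F)m_{k-1}+D(k-1)m_{k-2}\right]\ud t+\ud\Gamma_k,\nonumber\\
\ud\Gamma_k\,\ud\Gamma_l&=\frac{2D}{N}\,kl\,m_{k+l-2}\,\ud t ,
\label{hier}
\end{align}
where the $\Gamma_k$ are martingales. This is the hierarchy of Ref.~\cite{cub} written for raw moments. Retaining $\mathbf m=(m_1,\dots,m_n)$ is the same as retaining $S$ and the fluctuating cumulants up to order $n$.

\subsection{Conditional closure}

We keep the first $n$ equations of (\ref{hier}). In both the drift and the noise covariance, each $m_k$ with $k>n$ is replaced by
\begin{equation}
\bar m_k(\mathbf m)=\mathbb E_\mu[\,m_k\mid m_1,\dots,m_n\,].
\label{clos}
\end{equation}
The force enters $\mu$ only through a function of $m_1$, so $\bar m_k$ does not depend on $F$. The same closed equations can therefore be used with a time-dependent force. For $n\ge4$ the functions $\bar m_k$ do not depend on $\theta$ or $D$ either. The closed noise covariance is an average of covariance matrices, and hence is positive semidefinite.

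The precise definition of the reduced process is as follows. Let $\V_n$ be the closure, in the norm $(\|f\|^2+\E(f))^{1/2}$, of the smooth compactly supported functions of $\mathbf m$. It contains all polynomials in $\mathbf m$. The restriction of $\E$ to $\V_n$ is a regular, strongly local Dirichlet form, and so it defines a reversible diffusion \cite{fot}. Its generator acts on smooth functions as $L_n\varphi=\mathbb E_\mu[L\varphi\mid\mathbf m]$, which is the generator of (\ref{hier}) closed by (\ref{clos}). Its equilibrium distribution is the exact distribution of $\mathbf m$ under $\mu$. For a rectangular force, the diffusions for $F=\pm A$ are run alternately. Quantities of the reduced process are written $\hat C_n$, $\lambda_j^{(n)}$, $G_n$, and so on.

For $n=1$, reversibility fixes the drift, and we obtain
\begin{equation}
\dot S=-U_{\rm eff}'(S)+F(t)+N^{-1}\sum_i\xi_i(t),\qquad U_{\rm eff}=-\frac DN\ln P_{\rm eq},
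\end{equation}
where $P_{\rm eq}$ is the equilibrium density of $S$ at $F=0$. This is the finite size effective potential model of Ref.~\cite{cub}. For $n\ge N$ the moments determine the positions up to a permutation, and nothing is lost. The question is what happens when $n$ is fixed and $N$ is arbitrary.

\subsection{Error bounds}

\begin{theorem}
\label{main}
Let $\theta\ge0$, $D>0$ and a constant force $F$ be given. For all $N\ge1$, $n\ge1$ and real $\omega$,
\begin{equation}
|\hat C_n(\omega)-\hat C(\omega)|\le Ke^{-cn}\,\re\hat C(\omega).
\label{spec}
\end{equation}
For each $\Lambda>0$ there are $K_\Lambda$, $c_\Lambda>0$ and $n_\Lambda$, independent of $N$, such that every rate $\lambda_j\le\Lambda$ satisfies
\begin{equation}
\lambda_j\le\lambda_j^{(n)}\le\left(1+K_\Lambda e^{-c_\Lambda n}\right)\lambda_j\qquad(n\ge n_\Lambda).
\label{eig}
\end{equation}
One value of $\Lambda$ covers $\lambda_1$ for all $N$. Moreover, $\hat C_n(0)\le\hat C_{n+1}(0)\le\hat C(0)$ for all $n$.
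\end{theorem}

Fourier inversion of (\ref{spec}) gives $|C_n(\tau)-C(\tau)|\le Ke^{-cn}C(0)$ at all times, however long. In the ordered phase, (\ref{eig}) means that a fixed number of variables gives the transition rate to within, say, one percent for every $N$. Thus both its exponent and its prefactor are captured.

The order $e^{-cn}$ is the best possible for this closure, as the uncoupled case already shows.

\begin{theorem}
\label{sharp}
For $\theta=0$ and every $n\ge1$,
$\displaystyle\liminf_{N\to\infty}\left[1-\hat C_n(0)/\hat C(0)\right]\ge c\,e^{-Kn}$.
\end{theorem}

Theorem~\ref{sharp} is proved in Appendix~\ref{app:sharp}. Theorem~\ref{main} rests on two estimates. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_N)$, put $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and $[\alpha]=\sum_i\alpha_i^{3/2}$. Given $0<\delta\le1$, define
\begin{equation}
w_\alpha=\frac{\delta^{|\alpha|}}{(\alpha!)^{3/4}}\,\partial^\alpha f,\qquad
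\|f\|_*^2=\sum_{|\alpha|\ge1}[\alpha]\,\|w_\alpha\|^2 .
\label{star}
\end{equation}
Let $\tilde S=S-\int S\,\ud\mu$.

\begin{lemma}
\label{reg}
Let $\Lambda\ge0$ and $D/\delta^2\ge4+\theta+\Lambda$. If $f$ is a linear combination of eigenfunctions of $-L$ with eigenvalues at most $\Lambda$, then $\|f\|_*^2\le\E(f)$. If $(i\omega-L)u=\tilde S$ with $u\in L^2(\mu)$, then $\|u\|_*^2\le2\E(u)+1/N$.
\end{lemma}

\begin{lemma}
\label{app}
Fix $\delta$. Every smooth symmetric $f\in L^2(\mu)$ with $\|f\|_*<\infty$ satisfies
\begin{equation}
\inf_{v\in\V_n}\left[\|f-v\|^2+\E(f-v)\right]\le Ke^{-cn}\|f\|_*^2 ,
\end{equation}
where $K$ and $c$ may depend on $\delta$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:reg} and~\ref{app:app}. Together they bound the approximation error of a slow mode by $\E(f)$ rather than by $\|f\|^2$. This is what yields a relative error, since $\E(f)/\|f\|^2$ can be exponentially small in $N$.

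\subsection{Derivation of Theorem~\ref{main}}

With the lemmas in hand, the derivation is a Galerkin argument. The part on eigenvalues follows the idea of Refs.~\cite{zha,nus}.

Write $\hat C(\omega)=\int(\lambda+i\omega)^{-1}\sigma(\ud\lambda)$, where $\sigma$ is the spectral measure of $\tilde S$ for $-L$. Since $-LS=m_3-S-F$, we have
\begin{equation}
\int\lambda\,\ud\sigma=\E(S)=\frac DN,\qquad
\int\lambda^2\,\ud\sigma=\|LS\|^2=\frac DN\int(3m_2-1)\,\ud\mu\le\frac KN ,
\label{mom}
\end{equation}
where the last step uses Eq.~(\ref{hardy}) below with $g=1$. In particular, $\lambda_1\le\int\lambda^2\ud\sigma/\int\lambda\,\ud\sigma\le K$. Jensen's inequality for the probability measure $(N/D)\lambda\,\ud\sigma$ gives
\begin{equation}
\re\hat C(\omega)\ge\int\frac{\lambda\,\ud\sigma}{(\lambda+|\omega|)^2}\ge\frac{c}{N(1+|\omega|)^2}.
\label{low}
\end{equation}

Let $u$ and $u_n$ be the zero-mean solutions of $(i\omega-L)u=\tilde S$ and $(i\omega-L_n)u_n=\tilde S$. Then $\hat C=\int\tilde Su\,\ud\mu$, $\hat C_n=\int\tilde Su_n\,\ud\mu$ and $\re\hat C=\E(u)$. Introduce
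\[
\mathcal B(f,g)=\E(f,g)+i\omega\int fg\,\ud\mu,\qquad \|f\|_\omega^2=\E(f)+|\omega|\,\|f\|^2 .
\]
These satisfy $|\mathcal B(f,g)|\le\|f\|_\omega\|g\|_\omega$ and $\|f\|_\omega^2\le\sqrt2\,|\mathcal B(f,\bar f)|$. The error $z=u-u_n$ obeys $\mathcal B(z,v)=0$ for all $v\in\V_n$. Hence $\|z\|_\omega\le\sqrt2\,\|u-v\|_\omega$ and $\hat C-\hat C_n=\mathcal B(u,z)=\mathcal B(u-v,z)$ for all such $v$. Using both lemmas and then (\ref{low}),
\begin{equation}
|\hat C-\hat C_n|\le\sqrt2\inf_{v\in\V_n}\|u-v\|_\omega^2\le K(1+|\omega|)^3e^{-cn}\re\hat C .
\label{lowf}
\end{equation}
At $\omega=0$, $u_n$ is an $\E$-orthogonal projection of $u$, so that
\begin{equation}
\hat C(0)-\hat C_n(0)=\inf_{v\in\V_n}\E(u-v).
\label{zero}
\end{equation}
This proves the monotonicity, because $\V_n\subset\V_{n+1}$.

For high frequencies we use
\[
\frac1{\lambda+i\omega}=\frac1{i\omega}-\frac{\lambda}{(i\omega)^2}+\frac{\lambda^2}{(i\omega)^2(\lambda+i\omega)} .
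\]
The spectral measure of the reduced process has the same mass and first moment as $\sigma$. Its second moment is $\|L_nS\|^2\le\|LS\|^2$. For $|\omega|\ge1$, Eqs.~(\ref{mom}) and (\ref{low}) then give
\[
|\hat C-\hat C_n|\le\frac{K}{N|\omega|^3}\le\frac K{|\omega|}\re\hat C .
\]
We use this bound for $|\omega|>e^{cn/4}$ and (\ref{lowf}) otherwise. Equation~(\ref{spec}) follows, with $c/4$ in place of $c$.

Finally, the min-max principle gives $\lambda_j\le\lambda_j^{(n)}$. Let $J$ be the orthogonal projection onto $\V_n$ for the norm $(\|f\|^2+\E(f))^{1/2}$. Let $f$ lie in the span of the eigenfunctions numbered $0,\dots,j$, with $\lambda_j\le\Lambda$. By the lemmas,
\[
\|f-Jf\|^2+\E(f-Jf)\le\epsilon\,\E(f)\le\epsilon\Lambda\|f\|^2,\qquad\epsilon=Ke^{-cn},
\]
with constants that now depend on $\Lambda$. When $\epsilon\Lambda<1$, $J$ is injective on this span, and the min-max principle yields
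\[
\lambda_j^{(n)}\le\lambda_j\left(\frac{1+\sqrt\epsilon}{1-\sqrt{\epsilon\Lambda}}\right)^2 .
\]
This gives (\ref{eig}) and completes the proof.

\subsection{Reduction to equations in one variable}

The averages (\ref{clos}) are functions of $n$ variables. They can be avoided when only spectra and rates are wanted. The approximations constructed in Appendix~\ref{app:app} have the form
\begin{equation}
v=\sum_\nu\varphi_\nu(S)\,m_{\nu_1}\cdots m_{\nu_r},\qquad \nu_1\ge\dots\ge\nu_r\ge2,\quad\nu_1+\dots+\nu_r\le n,
\label{ritz}
\end{equation}
with the empty product included. Consequently, the proof of Theorem~\ref{main} applies unchanged to the Rayleigh--Ritz approximation in the closure of these functions. That approximation is a system of linear ordinary differential equations in $S$, with one unknown for each partition of $n$. Its coefficients are equilibrium moments at fixed $S$. Since the weight $e^{-\sum_iV(x_i)/D}$ factorizes, they are one-dimensional Fourier integrals of products of single-oscillator integrals.

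\section{Stochastic resonance quantifiers}
\label{sec:sr}

We now apply Theorem~\ref{main} to two regimes of driving. In each one the limit is taken at fixed $N$, and the resulting error bound is uniform in $N$.

Consider first weak driving. The force enters both $L$ and $L_n$ through the term $F\sum_i\partial_i$, because $\sum_i\partial_im_k=km_{k-1}$ is a retained variable. Also, $\int\sum_i\partial_if\,\ud\mu=(N/D)\E(S,f)$. The linear response function of either system is therefore $-(N/D)$ times the derivative of its autocovariance at $F=0$. The susceptibility is $\chi(\omega)=(N/D)[C(0)-i\omega\hat C(\omega)]$, and to leading order in $A$
\begin{equation}
Q_u=\frac{8A^2}{\pi^2}|\chi(\Omega)|^2,\qquad Q_l=\frac2\pi\re\hat C(\Omega),\qquad G=\frac{D|\chi(\Omega)|^2}{N\re\hat C(\Omega)} .
\label{weak}
\end{equation}
Since $C_n(0)=C(0)$ and $|\mathrm{Im}\,\chi|=(N/D)|\omega|\re\hat C$, Eq.~(\ref{spec}) implies $|\chi_n-\chi|\le Ke^{-cn}|\chi|$.

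Consider next slow driving of arbitrary amplitude, below or above threshold. Appendix~\ref{app:slow} shows that, as $T\to\infty$,
\begin{equation}
Q_u\to\frac{8}{\pi^2}\langle S\rangle_A^2,\qquad Q_l\to\frac2\pi\hat C(0),\qquad G\to\frac{D\langle S\rangle_A^2}{A^2N\hat C(0)} .
\label{slow}
\end{equation}
Here $\langle S\rangle_A$ and $\hat C$ are evaluated at the constant force $F=A$. The same formulas hold for the closure, with $\hat C_n$ in place of $\hat C$ and with the same $\langle S\rangle_A$. We arrive at the following result.

\begin{corollary}
There are $K$, $c$ and $n_0$, independent of $N$, such that the following holds for $n\ge n_0$.

(i) In the linear response regime, the closure gives $Q_u$, $Q_l$ and $G$ with relative errors at most $Ke^{-cn}$, at every driving frequency.

(ii) In the slow driving limit, at any given amplitude, the closure gives $Q_u$ exactly, and
\[
G\le G_{n+1}\le G_n\le(1+Ke^{-cn})\,G .
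\]
The first two inequalities hold for all $n\ge1$.
\end{corollary}

Part (i) means that one closure order reproduces the entire system size resonance curve to a prescribed relative accuracy. Part (ii) concerns the nonlinear regime, in which large gains occur. For $n=1$ it shows that, in the slow limit, the effective potential model never overestimates the output noise, whatever the size. This agrees with the sign of the discrepancy observed at $\Omega=0.01$ in Ref.~\cite{cub}. Equation~(\ref{zero}) identifies the missing noise as the energy of the part of $u$ that is not a function of $S$.

\section{Conclusions}
\label{sec:con}

Closing the stochastic moment hierarchy by equilibrium conditional averages produces a sequence of diffusions that begins with the effective potential model. Each of them has the exact equilibrium distribution. Their power spectra and slow rates converge exponentially fast in relative error, uniformly in the number of oscillators, on both sides of the phase transition and at the critical point. The same holds for the SR quantifiers under weak or slow driving.

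Two limitations should be noted. The constants have not been optimized and are not uniform as $D\to0$, so the theorem does not say how accurate a particular low order is. Also, the closure is defined when the amplitude and the frequency are both finite, but no error bound is proved here for that case.

\appendix

\section{Derivative estimates}
\label{app:reg}

Conjugation by $e^{-H/2D}$ turns $-L$ into a Schr\"odinger operator with a polynomial potential that grows as $|x|^6$. Its eigenfunctions are Schwartz functions, and so are the $L^2$ solutions of its resolvent equation with Schwartz data. This justifies the integrations by parts in the proof of Lemma~\ref{reg}.

Suppose that $(i\omega-L)f=g$, with $\omega$ real. Let $\Sigma_r(f)$ be the sum in (\ref{star}) restricted to $1\le|\alpha|\le r$, and let $e_i$ be the unit multi-indices. Leibniz's rule gives
\begin{align}
\partial^\alpha Lf-L\partial^\alpha f={}&\sum_i\Big[\alpha_i(1-\theta-3x_i^2)\partial^\alpha f-3\alpha_i(\alpha_i-1)x_i\partial^{\alpha-e_i}f-\alpha_i(\alpha_i-1)(\alpha_i-2)\partial^{\alpha-2e_i}f\Big]\nonumber\\
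&+\frac\theta N\sum_{i,j}\alpha_i\,\partial^{\alpha-e_i+e_j}f .
\label{comm}
\end{align}
Apply $\partial^\alpha$ to the equation and multiply by $\delta^{2|\alpha|}(\alpha!)^{-3/2}\partial^\alpha\bar f$. Then integrate, take the real part, and sum over $1\le|\alpha|\le r$. The operator $i\omega-L$ contributes
\begin{equation}
D\sum_{1\le|\alpha|\le r}\|\nabla w_\alpha\|^2=\frac D{\delta^2}\sum_{2\le|\alpha|\le r+1}[\alpha]\,\|w_\alpha\|^2\ge\frac D{\delta^2}\Sigma_r(f)-\E(f).
\label{diss}
\end{equation}
The source contributes at most $[\Sigma_r(f)\Sigma_r(g)]^{1/2}$.

We now bound the terms coming from (\ref{comm}), writing $k=\alpha_i$. Before integration, the first term contributes at most $k(1-3x_i^2)|w_\alpha|^2$. The second and the third contribute at most
\begin{align*}
3\delta k^{1/4}(k-1)|x_i|\,|w_\alpha w_{\alpha-e_i}|&\le3kx_i^2|w_\alpha|^2+\tfrac34\delta^2(k-1)^{3/2}|w_{\alpha-e_i}|^2&&(k\ge2),\\
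\delta^2[k(k-1)]^{1/4}(k-2)|w_\alpha w_{\alpha-2e_i}|&\le\tfrac12\delta^2\left[k^{3/2}|w_\alpha|^2+(k-2)^{3/2}|w_{\alpha-2e_i}|^2\right]&&(k\ge3).
\end{align*}
The positive term in $x_i^2$ is absorbed by the negative one, and the total is at most $3\Sigma_r(f)$. In the coupling term put $\alpha=\beta+e_i$. For each $\beta$, the Cauchy--Schwarz inequality gives
\[
\frac\theta N\sum_{i,j}(\beta_i+1)^{1/4}(\beta_j+1)^{3/4}|w_{\beta+e_i}w_{\beta+e_j}|\le\theta\sum_i(\beta_i+1)^{3/2}|w_{\beta+e_i}|^2 .
\]
After integration and summation over $|\beta|\le r-1$, this is $\theta\Sigma_r(f)$. By the choice of $\delta$,
\begin{equation}
(1+\Lambda)\Sigma_r(f)\le\E(f)+[\Sigma_r(f)\Sigma_r(g)]^{1/2}.
\label{key}
\end{equation}

For $g=\tilde S$ we have $\Sigma_r(g)=\delta^2/N$, so $\Sigma_r(f)\le2\E(f)+1/N$. For the eigenfunctions, let $M$ be the maximum of $\Sigma_r(f)$ subject to $\E(f)=1$, on the finite-dimensional span of those with $0<\lambda\le\Lambda$. Take $\omega=0$ and $g=-Lf$. This $g$ lies in the same span and has $\E(g)\le\Lambda^2$. Then (\ref{key}) gives $(1+\Lambda)M\le1+\Lambda M$, that is, $M\le1$. Letting $r\to\infty$ proves Lemma~\ref{reg}.

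We also need a weighted estimate. For smooth compactly supported $g$, integration by parts gives
\[
\int|g|^2\,\frac{x\cdot\nabla H}{N}\,\ud\mu=D\int\Big(|g|^2+\frac{x\cdot\nabla|g|^2}{N}\Big)\ud\mu\le D\int\Big((1+m_2)|g|^2+\frac{|\nabla g|^2}{N}\Big)\ud\mu .
\]
On the other hand,
\[
\frac{x\cdot\nabla H}N=m_4-m_2+\theta(m_2-S^2)-FS\ge m_2^2-m_2-|F|m_2^{1/2}\ge(D+1)m_2-K .
\]
By density, for every $g$ in the form domain,
\begin{equation}
\int m_2|g|^2\,\ud\mu\le K\|g\|^2+D\|\nabla g\|^2 .
\label{hardy}
\end{equation}

\section{Approximation by functions of the first $n$ moments}
\label{app:app}

To prove Lemma~\ref{app}, we write $\mu$ as a mixture of product measures and approximate $f$ by a polynomial under each of them. Let $\rho_h\propto e^{-U}$, with $U=(V(x)-hx)/D$, be the distribution of one oscillator in a field $h$. Let $p_j$ be its orthonormal polynomials. We write $\|\cdot\|_h$ for the $L^2$ norm under $\rho_h$ or $\rho_h^{\otimes N}$. All constants are independent of $h\in\mathbb R$.

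\subsection{One oscillator}

Weighted approximation with a fixed weight is classical \cite{lub}, but we need uniformity in $h$. Let $d_j(f)$ be the $L^2$ distance from $f$ to the polynomials of degree less than $j$, with $d_0$ the norm. For a smooth weight $e^{-\tilde U}$ with $\tilde U''\ge\kappa>0$, we have
\begin{equation}
d_j(f)^2\le\frac{d_{j-1}(f')^2}{\kappa j}\qquad(j\ge1).
\label{jack}
\end{equation}
Results of this type are known also in higher dimensions \cite{gauss}. For completeness we prove (\ref{jack}) by induction, using H\"ormander's duality method. Norms and scalar products in this argument refer to $e^{-\tilde U}$.

Let $g$ have unit norm and be orthogonal to the polynomials of degree less than $j$. Solve $-\varphi''+\tilde U'\varphi'=g$ and put $y=\varphi'$. Then $(g,f)=(y,f')$ for all $f$ in the form domain, so $y$ is orthogonal to the polynomials of degree less than $j-1$. Bochner's identity and the induction hypothesis give
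\[
1=\|y'\|^2+(\tilde U''y,y)\ge\kappa(j-1)\|y\|^2+\kappa\|y\|^2 .
\]
Hence $|(g,f)|\le d_{j-1}(f')/\sqrt{\kappa j}$, which is (\ref{jack}).

For any $\kappa>0$, put $\ell^2=1+D\kappa$ and $\tilde U=U-(\ell^4/D)\cos(x/\ell)$. Then
\[
D\tilde U''\ge3x^2-1+\ell^2-x^2/2\ge D\kappa .
\]
The oscillation of $\tilde U-U$ is at most $4/D+4D\kappa^2$. We iterate (\ref{jack}) $k\le j$ times and then change the weight once, as in the Holley--Stroock argument \cite{bgl}. Using $j!/(j-k)!\ge(j/e)^k$, we find for the weight $\rho_h$
\[
d_j(f)^2\le e^{4/D+4D\kappa^2}\Big(\frac e{\kappa j}\Big)^k\|f^{(k)}\|_h^2 .
\]
Let $\mathcal A(f)=\sum_{k\ge1}\delta^{2k}(k!)^{-3/2}\|f^{(k)}\|_h^2$, so that $\|f^{(k)}\|_h^2\le\delta^{-2k}k^{3k/2}\mathcal A(f)$. The choice $\kappa=e^2k^{3/2}/(\delta^2j)$ gives
\[
d_j(f)^2\le\exp\Big(\frac4D+\frac{4De^4k^3}{\delta^4j^2}-k\Big)\mathcal A(f).
\]
Take $k=\lceil\eta j\rceil$, where $0<\eta<1$ and $16De^4\eta^2\le\delta^4/2$. Since $k^3/j^2\le4\eta^3j+4$, we get $d_j(f)^2\le Ke^{-\eta j/2}\mathcal A(f)$.

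The coefficients of $f=\sum_jf_jp_j$ satisfy $|f_j|\le d_j(f)$. We may fix $c>0$ so small that $K\sum_{j\ge1}(e^{2cj}-1)e^{-\eta j/2}\le1$. Then
\begin{equation}
\sum_{j\ge0}e^{2cj}|f_j|^2\le\sum_{k\ge0}\frac{\delta^{2k}}{(k!)^{3/2}}\|f^{(k)}\|_h^2 .
\label{oned}
\end{equation}
The constant in this inequality is exactly one, which is what will remove the dependence on $N$.

We also need a Markov--Bernstein bound (see Refs.~\cite{lub,kos} for related ones). Integration by parts gives $\|p_j'\|_h^2=\int U'p_jp_j'\,\ud\rho_h$, and therefore $\|p_j'\|_h\le\|U'p_j\|_h$. It also gives
\[
\int\left[x^4+(\theta-1)x^2-hx\right]p_j^2\,\ud\rho_h=D(2j+1).
\]
Thus $\|xp_j\|_h\le K(j+1+|h|^{4/3})^{1/4}$. Multiplication by $x$ is tridiagonal in the basis $p_j$, so $\|x^3p_j\|_h\le K(j+1+|h|^{4/3})^{3/4}$. It follows that
\begin{equation}
\|p_j'\|_h^2\le K(j^{3/2}+h^2)\qquad(j\ge1).
\label{markov}
\end{equation}
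The triangle and Cauchy--Schwarz inequalities now yield
\begin{equation}
\|f'\|_h^2\le K(1+h^2)\sum_jj^4|f_j|^2 .
\label{grad}
\end{equation}

\subsection{Independent oscillators}

We pass to $N$ variables by tensorization, as in Ref.~\cite{biz}. Expand $f=\sum_\alpha f_\alpha\prod_ip_{\alpha_i}(x_i)$ in $L^2(\rho_h^{\otimes N})$. Taking a coefficient in one variable commutes with derivatives in the others. We can therefore apply (\ref{oned}) to each variable in turn. Subtracting $\|f\|_h^2$ from both sides gives
\[
\sum_\alpha\left(e^{2c|\alpha|}-1\right)|f_\alpha|^2\le\sum_{|\alpha|\ge1}\|w_\alpha\|_h^2 .
\]
Summing (\ref{grad}) over the variables gives $\|\nabla f\|_h^2\le K(1+h^2)\sum_\alpha|\alpha|^4|f_\alpha|^2$.

Let $q_h$ be the part of the expansion with $|\alpha|\le n$. For $|\alpha|>n$ we have $|\alpha|^4\le Ke^{-cn}(e^{2c|\alpha|}-1)$. Hence
\begin{equation}
\|f-q_h\|_h^2+\|\nabla(f-q_h)\|_h^2\le K(1+h^2)e^{-cn}\sum_{|\alpha|\ge1}\|w_\alpha\|_h^2 .
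\label{prod}
\end{equation}
If $f$ is symmetric, then $q_h$ is a symmetric polynomial of total degree at most $n$. By Newton's identities it is a polynomial in $m_1,\dots,m_n$. For $\theta=0$ we have $\mu=\rho_F^{\otimes N}$, and the lemma is proved.

\subsection{Coupled oscillators}

For $\theta>0$ we use the Hubbard--Stratonovich decomposition, which Bauerschmidt and Bodineau \cite{bau} applied to functional inequalities. Given $x$ distributed according to $\mu$, draw $h$ from the Gaussian density $P(h|S)$ with mean $\theta S+F$ and variance $\theta D/N$. The joint density is proportional to
\[
\exp\Big\{-\frac1D\Big[\sum_i\big(V(x_i)-hx_i\big)+\frac{N(h-F)^2}{2\theta}\Big]\Big\}.
\]
Given $h$, the distribution of $x$ is therefore $\rho_h^{\otimes N}$. Its density with respect to $\mu$ is bounded, locally uniformly in $h$. So $q_h$ is well defined and has coefficients continuous in $h$.

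For a cutoff $h_0$, set
\[
v(x)=\int_{-h_0}^{h_0}q_h(x)P(h|S)\,\ud h .
\]
Since $P$ depends on $x$ only through $S$, this is a smooth function of $\mathbf m$ of the form (\ref{ritz}). It grows at most polynomially, together with its derivatives, so $v\in\V_n$. With $r_h=f-q_h\mathbf 1_{|h|\le h_0}$, we have
\[
f-v=\mathbb E[r_h\mid x],\qquad\nabla(f-v)=\mathbb E[\nabla r_h+r_h\nabla\ln P\mid x].
\]
Every component of $\nabla\ln P$ equals $(h-\theta S-F)/D$. Therefore $\mathbb E[|\nabla\ln P|^2\mid x]=\theta/D$, which is independent of $N$. By the Cauchy--Schwarz inequality,
\[
\|f-v\|^2+\E(f-v)\le K\,\mathbb E\left[|r_h|^2+|\nabla r_h|^2\right].
\]
The contribution of $|h|>h_0$ tends to zero as $h_0\to\infty$. On the rest we condition on $h$ and use (\ref{prod}). The infimum in Lemma~\ref{app} is then at most
\[
Ke^{-cn}\sum_{|\alpha|\ge1}\mathbb E\left[(1+h^2)|w_\alpha|^2\right]\le Ke^{-cn}\sum_{|\alpha|\ge1}\left(\|w_\alpha\|^2+\|\nabla w_\alpha\|^2\right).
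\]
Here we used $\mathbb E[h^2\mid x]\le K(1+m_2)$ and (\ref{hardy}). By the identity in (\ref{diss}), the last sum is at most $(1+\delta^{-2})\|f\|_*^2$. This proves Lemma~\ref{app}.

\section{Optimality of the exponential rate}
\label{app:sharp}

Let $\theta=0$, and use the notation of Appendix~\ref{app:app} with $h=F$. The solution of $-Lu=\tilde S$ is $u=N^{-1}\sum_ig(x_i)$, where $y=g'$ satisfies
\begin{equation}
D\int yq'\,\ud\rho_F=\int(x-\langle x\rangle)\,q\,\ud\rho_F
\label{weakform}
\end{equation}
for every polynomial $q$. In particular, $\hat C(0)=\E(u)=(D/N)\|y\|_F^2$.

If $v$ is a smooth function of $\mathbf m$, then $N\partial_iv=q(x_i)$, where $q$ is a polynomial of degree less than $n$. It depends on the configuration but not on $i$. By (\ref{zero}),
\[
1-\frac{\hat C_n(0)}{\hat C(0)}\ge\frac1{\|y\|_F^2}\int\min_{\deg q<n}\frac1N\sum_i|y(x_i)-q(x_i)|^2\,\ud\mu .
\]
Expand $y=\sum_jy_jp_j$. By the law of large numbers, applied to the Gram matrix of $1,x,\dots,x^{n-1},y$, the minimum tends to $\sum_{j\ge n}y_j^2$ as $N\to\infty$. In view of Fatou's lemma, it remains to bound this sum from below.

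Choosing $q=x$ in (\ref{weakform}) gives $y_0>0$. Choosing $q=p_l$ with $l\ge3$ gives $\sum_j(p_l',p_j)y_j=0$. For $j<l$ we have $(p_l',p_j)=(p_l,U'p_j)$, which vanishes if $j<l-3$. So only $j=l-3,\,l-2,\,l-1$ contribute.

Let $\gamma_l=(xp_{l-1},p_l)>0$. Comparing leading coefficients gives
\[
(p_l',p_{l-1})=\frac l{\gamma_l},\qquad(p_l',p_{l-3})=\frac{\gamma_l\gamma_{l-1}\gamma_{l-2}}D .
\]
By (\ref{markov}), all three coefficients are at most $Kl^{3/4}$ in absolute value. The first identity then gives $\gamma_l\ge cl^{1/4}$, and the second gives $(p_l',p_{l-3})\ge cl^{3/4}$. Consequently,
\[
|y_{l-3}|\le K\max(|y_{l-2}|,|y_{l-1}|)\qquad(l\ge3).
\]
Taking $K\ge1$ and iterating, we obtain $\max(|y_n|,|y_{n+1}|)\ge K^{-n}y_0$. Theorem~\ref{sharp} follows.

\section{Derivation of Eq.~(\ref{slow})}
\label{app:slow}

Here $N$ is fixed, and constants may depend on it but not on $T$. The argument applies both to the original system and to the closure. Let $\mu_\pm$ and $P_t^\pm$ be the equilibrium distributions and the semigroups for $F=\pm A$.

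The function $H$ is the sum of a uniformly convex function and a bounded one, so $\mu_\pm$ satisfy a logarithmic Sobolev inequality \cite{bgl}. The inequality persists when $\E$ is restricted to $\V_n$. It implies a spectral gap and hypercontractivity \cite{bgl}. Thus there are $a,t_0>0$ such that
\begin{equation}
\Big\|P_t^\pm f-\int f\,\ud\mu_\pm\Big\|_{L^q(\mu_\pm)}\le Ke^{-at}\|f\|_{L^p(\mu_\pm)}
\label{hyper}
\end{equation}
for $(p,q)=(4,4)$ or $(8,8)$ and all $t\ge0$, and for $(p,q)=(4,8)$ and $t\ge t_0$. By reversibility, the same bound governs the evolution of densities.

The ratio $\ud\mu_+/\ud\mu_-\propto e^{2NAS/D}$ and its inverse have finite moments of all orders. By H\"older's inequality, switching the reference measure maps $L^8(\mu_\pm)$ boundedly into $L^4(\mu_\mp)$, both for observables and for densities. For large $T$, a half period followed by a switch is therefore a contraction in $L^4$ with factor at most $e^{-aT/4}$. This applies to observables modulo constants and to differences of probability densities.

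It follows that there is a unique attracting periodic regime. At a time $t$ after the last switch, its density with respect to the current equilibrium distribution is $1+O(e^{-at})$ in $L^4$. In particular, $\langle S(t)\rangle=\pm\langle S\rangle_A+O(e^{-at})$, which gives the limit of $Q_u$.

Now apply (\ref{hyper}) successively to the intervals of constant force between $t$ and $t+\tau$. The conditional mean of $S(t+\tau)$, given the state at time $t$, is then a constant plus $O(e^{-a\tau/2})$ in $L^4$. H\"older's inequality gives $|C_{\rm incoh}(\tau)|\le Ke^{-a\tau/2}$, uniformly for large $T$.

If no switch occurs between $t$ and $t+\tau$, the covariance differs from $C(\tau)$ by $O(e^{-at})$. By symmetry, $C(\tau)$ is the same for $F=A$ and $F=-A$. For fixed $\tau$, the remaining values of $t$ form a vanishing fraction of the period. Hence $C_{\rm incoh}(\tau)\to C(\tau)$, and dominated convergence gives $Q_l\to(2/\pi)\hat C(0)$.

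\end{document}
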